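\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\eps}{\varepsilon}

\title[Decoding Expander Codes to Nearly Half the Distance]{Decoding Expander Codes to Nearly Half the Distance via the Robust Nullspace Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Expander codes are the standard example of codes that correct a constant fraction of adversarial errors in linear time. If all sets of at most $K$ bits have expansion $1-\eps$, then the minimum distance is at least about $K/(2\eps)$, and this bound is tight. The best known decoders, due to Chen, Cheng, Li and Ouyang, correct between $0.187K/\eps$ and $0.208K/\eps$ errors when $\eps<1/4$. It was left open whether one can approach half the distance, $K/(4\eps)$.

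We show that one can. For every $\eps\le1/4$ and bounded degrees, we give a linear time decoder for $(R(\eps)-\eta)K$ errors, where $\eta>0$ is arbitrary and $R(\eps)>\frac1{4\eps}-\frac1{10}$ is an explicit function. The leading constant $1/4$ is optimal for all decoders. A matching lower bound shows that $R(\eps)$ is the exact worst case threshold for linear programming decoding and for anonymous message passing. The main step is an $\ell_1$ robust nullspace property of sharp order for quasi-regular lossless expanders.
\end{abstract}

\maketitle

\section{Introduction}
Expander codes were introduced by Sipser and Spielman \cite{SS}, who showed that the expansion of a sparse graph is enough to correct many errors quickly. Consider a bipartite graph $G$ with $n$ left vertices, called bits, and $m$ right vertices, called checks. Its code consists of all $x\in\mathbb F_2^n$ such that the bits adjacent to each check sum to zero. We receive $y=x+\mathbf 1_S$, where the error set $S$ is chosen by an adversary, and we wish to find $x$.

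The only assumption on the graph is expansion. Let $K\le n$ and $d$ be positive integers. We call $G$ a \emph{$(K,d,\eps)$-expander} if every bit has degree at most $d$ and
\begin{equation}\label{eq:expansion}
|N(J)|\ge(1-\eps)d|J|\quad\text{for every set $J$ of at most $K$ bits},
\end{equation}
where $N(J)$ is the set of neighbours of $J$. In the usual regime, $\eps$ and the degrees are constants and $K$ is proportional to $n$.

\subsection{The Decoding Radius of Expander Codes}
For left regular graphs and $\eps<1/4$, the bit flipping algorithm of \cite{SS} corrects about $(1-2\eps)K$ errors in linear time. Feldman, Malkin, Servedio, Stein and Wainwright \cite{FMSSW} analysed the linear programming (LP) decoder of \cite{FWK} and obtained the radius
\begin{equation}\label{eq:old}
\frac{1-3\eps}{1-2\eps}K.
\end{equation}
Viderman extended their analysis to every $\eps<1/3$ \cite{VidLP} and reached the same radius in linear time \cite{Vid}. All of these radii are smaller than $K$.

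Chen, Cheng, Li and Ouyang \cite{CCLO} discovered that the codes are much better than this. By applying \eqref{eq:expansion} to a uniformly random subset of a large set, they proved that the minimum distance is at least $K/(2\eps)-O(1/\eps)$. They also showed that the constant $1/(2\eps)$ cannot be improved. Thus $K/(4\eps)$ is the limit for any decoder whose guarantee is based on \eqref{eq:expansion}. Their own decoders have radii close to
\[
\frac{\sqrt2-1}{2\eps}K,\qquad \frac{1-2\eps}{4\eps}K,\qquad \frac{3}{16\eps}K
\]
for $\eps$ in $(0,\frac{3-2\sqrt2}2)$, $[\frac{3-2\sqrt2}2,\frac18)$ and $[\frac18,\frac14)$, respectively. This is at most $83\%$ of the limit, however good the expander is. They named $K/(4\eps)$ as the natural target and left the gap open. Later work \cite{COSS,ZG} treats stronger local codes in place of parity checks, and \cite{COSS} again lists the optimal radius of linear time decoding as an open direction. To our knowledge, the radii above are the best known for parity checks. This leads to the following question.

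\medskip
(Q): How many errors can be corrected efficiently on every $(K,d,\eps)$-expander? In particular, can the radius approach $K/(4\eps)$?
\medskip

Our approach comes from compressed sensing. Abdalla \cite{Abdalla}, building on \cite{BGIKS,FR}, studied sparse Bernoulli matrices by viewing them as quasi-regular lossless expanders and passing directly from a count of colliding edges to the $\ell_1$ robust nullspace property. We take the same route. The new ingredient is a way of counting collisions that gives the exact order of the nullspace property. The robustness of the property is what then gives a linear time decoder.

\subsection{Main Results}
The answer involves the function
\[
\Psi(p,\mu):=p+\mu-1+(1-p)e^{-\mu}.
\]
For $p\in[0,1]$, it increases strictly from $0$ to $\infty$ as $\mu$ runs over $[0,\infty)$. Let $\mu(p)$ be the solution of $\Psi(p,\mu)=p^2/2$ and put $k(p):=p+\mu(p)$. We define $R$ on $(0,1/3]$ parametrically by
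\begin{equation}\label{eq:R}
\eps=\frac{p^2}{2k(p)},\qquad R(\eps)=\frac1{k(p)},\qquad 0<p\le1.
\end{equation}
Lemma \ref{lem:R} shows that $R$ is well defined and that
\begin{equation}\label{eq:Rbounds}
\frac1{4\eps}-\frac1{10}<R(\eps)<\frac1{4\eps}-\frac1{17}.
\end{equation}
The two kinds of decoders in the next statement are defined in Section \ref{sec:prelim}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $0<\eps\le1/4$ and $\eta>0$. There is $K_0=K_0(\eps,\eta)$ such that the following holds.
\begin{enumerate}
\item On every $(K,d,\eps)$-expander with $K\ge K_0$, the LP decoder corrects every set of at most $(R(\eps)-\eta)K$ errors.
\item If the checks also have degree at most $\Delta$, then an anonymous message passing decoder corrects the same errors in $O(\log n)$ rounds. It can be run sequentially in time $O(n)$. The constants depend only on $\eps,\eta,d,\Delta$.
\item There are $d,\Delta$ and $\alpha>0$, and arbitrarily large $(\lfloor\alpha n\rfloor,d,\eps)$-expanders with check degrees at most $\Delta$, on which one set of at most $(R(\eps)+\eta)\lfloor\alpha n\rfloor$ errors defeats the LP decoder and every anonymous message passing decoder.
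\end{enumerate}
For $1/4<\eps<1/3$, parts (1) and (2) hold with $\frac{8(1-3\eps)}{9(1-2\eps)^2}$ in place of $R(\eps)$.
\end{theorem}

By \eqref{eq:Rbounds}, we decode in linear time to more than a $1-\frac25\eps$ fraction of $K/(4\eps)$. So the best possible radius is $(\frac14-o(1))K/\eps$ as $\eps\to0$, whether the decoder has linear or unlimited time. The theorem also improves on \cite{CCLO} for every fixed $\eps<1/4$. For example, $R(1/8)\approx1.93$, while the previous radius was $1.5K$ and the limit is $2K$. For $1/4\le\eps<1/3$, it improves \eqref{eq:old} by a factor of at least $16/9$.

For fixed $\eps\le1/4$, a window of fewer than $K/10$ errors remains below $K/(4\eps)$. Part (3) shows that LP decoding and anonymous message passing cannot enter it. We do not prove this for all polynomial time algorithms, and we state that as a conjecture in Section \ref{sec:lower}.

\subsection{Organisation of the paper}
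Section \ref{sec:prelim} contains the definitions and background. In Section \ref{sec:upper} we state the nullspace theorem and derive both decoders from it. Section \ref{sec:lower} proves the matching lower bound, and Section \ref{sec:cs} returns to compressed sensing. The nullspace theorem and the estimates on $R$ are proved in the Appendix.

\section{Preliminaries \& Background}\label{sec:prelim}
We identify the bits with $[n]=\{1,\ldots,n\}$ and the checks with $[m]$, and we assume that no check is isolated. For $w\in\mathbb R^n$ and $S\subset[n]$, the vector $w_S$ agrees with $w$ on $S$ and vanishes on the complement $S^c$. Absolute values of vectors are taken entrywise.

We do not require left regularity. The quasi-regular expanders of \cite{Abdalla} have degrees in $[(1-\delta)d',(1+\delta)d']$ and satisfy $|N(J)|\ge(1-\theta)d'|J|$. They are covered by \eqref{eq:expansion} with $d=\lfloor(1+\delta)d'\rfloor$ and $\eps=(\theta+\delta)/(1+\delta)$.

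The \emph{syndrome bit} of a check $a$ is $b_a=|S\cap N(a)|\bmod2$. It can be computed from $y$, and $a$ is \emph{unsatisfied} if $b_a=1$. Let $P_a$ be the convex hull of the vectors in $\{0,1\}^{N(a)}$ whose weight has parity $b_a$.

\begin{definition}[LP decoder \cite{FWK}]
The LP decoder, written in terms of the syndrome, solves
\begin{equation}\label{eq:LP}
\min_{z\in[0,1]^n}\|z\|_1\quad\text{subject to}\quad z|_{N(a)}\in P_a\ \text{ for all }a\in[m].
\end{equation}
It corrects $S$ if $\mathbf 1_S$ is the unique minimizer.
\end{definition}

This program can be solved in polynomial time for arbitrary degrees \cite{FWK}.

\begin{definition}[Anonymous message passing]\label{def:mp}
Every vertex holds a state from an arbitrary set. Initially, all bits have the same state and each check holds its syndrome bit. In each round, a vertex replaces its state by a function of that state and of the multiset of states of its neighbours. The function may depend on the round, on the side of the graph and on its numerical parameters, but not on the vertex. At the end, each bit applies a common rule to its state to decide whether to flip.
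\end{definition}

There is no limit on the number of rounds or on the size of the states. The class contains the syndrome forms of parallel bit flipping, belief propagation and min-sum decoding.

For a vector $w\ge0$, the \emph{defect} at a check $a$ is
\[
\xi_a(w):=\Big(2\max_{i\in N(a)}w_i-\sum_{i\in N(a)}w_i\Big)_+ .
\]
It vanishes when no entry at $a$ exceeds the sum of the others. The vectors with $\xi(w)=0$ form the fundamental cone of Koetter and Vontobel \cite{KV}. Dimakis, Smarandache and Vontobel \cite{DSV} related this cone to the nullspace property in compressed sensing. We need the robust form of that property.

\begin{definition}[Robust nullspace property of a graph]
The graph $G$ has the robust nullspace property of order $s$, with parameters $0<\rho<1$ and $\tau>0$, if for all $w\ge0$ and all $|S|\le s$,
\begin{equation}\label{eq:NSP}
\|w_S\|_1\le\rho\|w_{S^c}\|_1+\tau\|\xi(w)\|_1 .
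\end{equation}
\end{definition}

The link with decoding is the following standard observation. Distances are Euclidean.

\begin{lemma}\label{lem:link}
Let $z\in[0,1]^n$ and $w=|z-\mathbf 1_S|$. Then
\[
\|z\|_1-|S|=\|w_{S^c}\|_1-\|w_S\|_1,\qquad
\xi_a(w)\le\sqrt{|N(a)|}\,\operatorname{dist}(z|_{N(a)},P_a).
\]
\end{lemma}

\begin{proof}
We have $z_i=1-w_i$ on $S$ and $z_i=w_i$ on $S^c$, which gives the identity. The reflection $z\mapsto|z-\mathbf 1_S|$ is an affine isometry of the cube. On $N(a)$, it maps $P_a$ onto the convex hull of the words of even weight. Every point $w'$ of this hull satisfies $w'_i\le\sum_{j\ne i}w'_j$ for each $i$, because its vertices do. Hence $\xi_a(w)\le\|w|_{N(a)}-w'\|_1$. Take the nearest $w'$ and apply the Cauchy--Schwarz inequality.
\end{proof}

We also use the basic estimate for projected gradient descent.

\begin{proposition}[{\cite[Lemma 2.3]{BT}}]\label{prop:gradient}
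Let $F:\mathbb R^n\to\mathbb R$ be convex with $d$-Lipschitz gradient. Let $z^+$ be the projection of $z-\nabla F(z)/d$ onto $[0,1]^n$. Then, for every $u\in[0,1]^n$,
\[
F(z^+)\le F(u)+\frac d2\big(\|z-u\|_2^2-\|z^+-u\|_2^2\big).
\]
\end{proposition}

\section{From Lossless Expanders to Decoders}\label{sec:upper}
The argument has two parts. The first derives the robust nullspace property from expansion, and the second turns that property into an algorithm. Write
\[
R_0(\eps):=\begin{cases}R(\eps),&0<\eps\le1/4,\\[2pt] \dfrac{8(1-3\eps)}{9(1-2\eps)^2},&1/4<\eps<1/3.\end{cases}
\]

\begin{theorem}\label{thm:NSP}
Let $0<\eps<1/3$ and $0<\eta<R_0(\eps)$. There are $K_0$ and $\rho<1$, depending only on $\eps$ and $\eta$, such that every $(K,d,\eps)$-expander with $K\ge K_0$ has the robust nullspace property of order $(R_0(\eps)-\eta)K$ with parameters $\rho$ and $\tau=2/(\eps d)$.
\end{theorem}

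We explain the idea here and give the proof in the Appendix. A set that meets a check in $j\ge1$ bits has $j-1$ \emph{collisions} there, and \eqref{eq:expansion} says that small sets have few collisions. The proofs in \cite{Abdalla,FR} apply this to the $s$ largest entries of a vector together with one more block of $s$ entries, which requires $2s\le K$. The uniform subsampling of \cite{CCLO} reaches larger sets, but it does not see the magnitudes of the entries.

We sample each bit with a probability $p_i$ that is a nonlinear function of $w_i$. The function is chosen so that, apart from very large entries, a check with zero defect has at least $\frac12\sum p_i^2$ collisions in expectation. Two kinds of checks are extremal. In the first, two equal entries are each sampled with probability $p$, which gives $p^2/2$ collisions per entry. In the second, one such entry is balanced by many tiny ones, of which a Poisson number with mean $\mu$ is sampled. This gives $\Psi(p,\mu)$ collisions. Equating the two leads to \eqref{eq:R}.

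We turn to the algorithm. Iterative solvers for \eqref{eq:LP} are well known, see \cite{Burshtein,BLDR}. The point of the next theorem is that, under \eqref{eq:NSP}, a constant number of gradient steps removes half of the errors, however few they are.

\begin{theorem}\label{thm:decoder}
Suppose that $G$ has the robust nullspace property of order $s$ with parameters $\rho,\tau$. Then the LP decoder corrects every set of at most $s$ errors. If the bits and checks have degrees at most $d$ and $\Delta$, then so does an anonymous message passing decoder, in $O(\log n)$ rounds or in sequential time $O(n)$. The constants depend only on $d,\Delta,\rho,\tau$.
\end{theorem}

\begin{proof}
Let $|S|\le s$. If $z\ne\mathbf 1_S$ is feasible for \eqref{eq:LP}, then $w=|z-\mathbf 1_S|$ is nonzero and has zero defect. By \eqref{eq:NSP}, $\|w_S\|_1<\|w_{S^c}\|_1$, so $\|z\|_1>|S|$ by Lemma \ref{lem:link}. This proves the first claim.

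For the second, set
\[
\zeta:=\frac{1-\rho}{4(5+4\tau d\Delta)}.
\]
Choose $\beta\le\zeta$ such that $1/\beta$ is a positive integer and $3d\Delta\beta e^{3/\zeta}\le\zeta^2$. Put $M=d/\beta^2$ and
\[
F(z):=\beta\sum_{i=1}^nz_i+\frac12\sum_{a=1}^m\operatorname{dist}(z|_{N(a)},P_a)^2 .
\]
Half the squared distance to a closed convex set is convex with $1$-Lipschitz gradient. Each bit lies in at most $d$ checks, so $\nabla F$ is $d$-Lipschitz. One \emph{phase} of the decoder starts from $z=0$, performs $M$ steps $z\mapsto z^+$, flips every bit with $z_i>1/2$, and updates the syndrome.

\medskip
\textbf{Step 1: a phase halves the number of errors.} If $S$ is empty, then $z$ stays zero, so assume that it is not. Taking $u=z$ in Proposition \ref{prop:gradient} shows that $F$ does not increase along the iteration. Taking $u=\mathbf 1_S$ and summing over the steps, we find that the last iterate satisfies
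\[
F(z)\le F(\mathbf 1_S)+\frac{d|S|}{2M}=\Big(\beta+\frac{\beta^2}2\Big)|S|.
\]
Both terms of $F(z)$ are nonnegative. For $w=|z-\mathbf 1_S|$, Lemma \ref{lem:link} therefore gives
\begin{equation}\label{eq:approx}
\|w_{S^c}\|_1\le\|w_S\|_1+\zeta|S|,\qquad\|w\|_1\le3|S|,\qquad\|\xi(w)\|_2^2\le3\Delta\beta|S|.
\end{equation}

To pass from the $\ell_2$ norm of the defect to its $\ell_1$ norm, we discard the small entries of $w$. There is $t\in[\zeta e^{-3/\zeta},\zeta]$ such that $H=\{i:w_i>t\}$ satisfies $t|H|\le\zeta|S|$. Otherwise, integrating $|\{i:w_i>t\}|$ over this interval would give $\|w\|_1>3|S|$. In particular, $|H|\le e^{3/\zeta}|S|$.

The defect of $w_H$ vanishes outside $N(H)$, and it is at most $\xi_a(w)+\Delta t$ at $a\in N(H)$. Hence
\[
\|\xi(w_H)\|_1\le\sqrt{d|H|}\sqrt{3\Delta\beta|S|}+d\Delta t|H|\le2d\Delta\zeta|S|.
\]
We apply \eqref{eq:NSP} to $w_H$ and then use \eqref{eq:approx}:
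\[
\|w_S\|_1\le\zeta|S|+\rho\|w_{S^c}\|_1+2\tau d\Delta\zeta|S|
\le\rho\|w_S\|_1+(2+2\tau d\Delta)\zeta|S|.
\]
It follows that
\[
\|w\|_1\le2\|w_S\|_1+\zeta|S|\le\frac{5+4\tau d\Delta}{1-\rho}\zeta|S|=\frac{|S|}4.
\]
A bit that is wrong after the phase has $w_i\ge1/2$, so there are at most $|S|/2$ such bits. Thus $\lfloor\log_2n\rfloor+1$ phases remove all errors.

\medskip
\textbf{Step 2: implementation.} Let $\Pi_a$ be the projection onto $P_a$. Then
\[
\partial_iF(z)=\beta+\sum_{a\in N(i)}\big(z_i-\Pi_a(z|_{N(a)})_i\big).
\]
The polytope $P_a$ is invariant under permutations of coordinates. So the summand depends only on $z_i$, on $b_a$ and on the multiset of entries of $z|_{N(a)}$. A phase is therefore $O(M)$ rounds of anonymous message passing.

By induction on the steps, the entries of $z$ lie in a finite set of rationals that depends only on $d,\Delta,\beta$. Each update thus takes constant time. A bit stays at zero if all its checks are satisfied and see only zeros. Hence a phase only needs to visit the vertices within distance $2M+1$ of the at most $d|S|$ unsatisfied checks. As in \cite{SS}, we compute the list of unsatisfied checks once and update it after each flip. A phase then costs $O(|S|)$, and by Step 1 these costs sum to $O(n)$.
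\end{proof}

Theorems \ref{thm:NSP} and \ref{thm:decoder} give parts (1) and (2) of Theorem \ref{thm:main}, as well as its last assertion.

\section{Lower Bound \& Phase Transition}\label{sec:lower}
We now build an expander from the two extremal kinds of checks. The unsatisfied checks will contain exactly one error, and the satisfied checks zero or two. The degrees will be arranged so that an erroneous bit and a correct bit have the same view of the syndrome. The first lemma finds the right proportion $u$ of edges that go to unsatisfied checks.

\begin{lemma}\label{lem:mix}
Let $0<\eps_0\le1/3$ and $k=1/R(\eps_0)$. There is $u\in(0,1)$ such that
\begin{equation}\label{eq:mix}
(1-u)\frac{p^2}2+u\Psi(p,\mu)\le\eps_0(p+\mu)
\end{equation}
whenever $p\in[0,1]$, $\mu\ge0$ and $p+\mu\le k$. For $\eps_0=u=1/3$, the inequality holds with no bound on $p+\mu$.
\end{lemma}

\begin{proof}
Let $p_*$ be the parameter of $\eps_0$ in \eqref{eq:R}, and put $u=1/(1+e^{p_*-k})$. For $p\in[0,k]$, let $\varphi(p)$ be the left side of \eqref{eq:mix} at $\mu=k-p$, with the same formula if $p>1$. Then
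\[
\varphi'(p)=up\,(e^{p_*-k}-e^{p-k}),
\]
so $\varphi(p)\le\varphi(p_*)=p_*^2/2=\eps_0k$. This proves \eqref{eq:mix} when $\mu=k-p$. It also gives $(1-u)k^2/2=\varphi(k)\le\eps_0k$, which proves \eqref{eq:mix} when $\mu=0$. For $p\le1$, the left side is convex in $\mu$, and the first claim follows. The second follows from $p^2\le p$ and $\Psi(p,\mu)\le\mu$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $0<\eps<1/2$ and $\eta>0$. Put $R_1=R(\eps)$ if $\eps\le1/3$, and $R_1=0$ otherwise. There are $d$ and $\alpha>0$ such that, for infinitely many $n$ and $K=\lfloor\alpha n\rfloor$, there is a left regular $(K,d,\eps)$-expander with the following properties. It has at most $\eta n$ checks, each of degree at most $d^4$. Some set $S$ of at most $(R_1+\eta)K$ errors is corrected neither by the LP decoder nor by any anonymous message passing decoder.
\end{theorem}

\begin{proof}
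By Lemma \ref{lem:mix} and the continuity of $R$, we can fix $\eps_0<\eps$, $u$ and $k$ such that $1/k<R_1+\eta$ and \eqref{eq:mix} holds for $p+\mu\le k$. Put $\kappa=(\eps-\eps_0)/2$. Let $d$ be an even integer that is large in terms of these constants and $\eta$, and put $\ell=d^2$. For a large even integer $s$, set
\[
n=\ell^2s,\qquad S=[s],\qquad\alpha=k/\ell^2,\qquad K=\lfloor ks\rfloor.
\]
Then $|S|\le(R_1+\eta)K$.

Fix two partitions of $[n]$. The \emph{odd} partition has $s$ blocks of size $\ell^2$, each with one element of $S$. The \emph{even} partition has blocks of size $\ell$, each with zero or two elements of $S$. The graph has $d$ independent layers, of which $\lfloor ud\rfloor$ are odd and the rest are even. In each layer, choose a uniformly random permutation $\sigma$ of $[n]$ that preserves $S$. The checks of the layer are the preimages under $\sigma$ of the blocks of the corresponding partition. Every bit has degree $d$, and $m\le dn/\ell\le\eta n$.

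\medskip
\textbf{Expansion.} Fix a set $J$ of size $1\le j\le K$, and let $X=dj-|N(J)|$ be its number of collisions. Write $|J\cap S|=ps$ and $|J\cap S^c|=\mu s$. In an odd layer, a given block misses $\sigma(J)$ with probability at most
\[
(1-p)\Big(1-\frac\mu{\ell^2-1}\Big)^{\ell^2-1}\le(1-p)e^{-\mu}.
\]
So the layer has at most $s\Psi(p,\mu)$ collisions in expectation. In an even layer, we bound the collisions by the number of pairs in a common block. A pair inside $S$ shares a block with probability $1/(s-1)$. Any other pair does so with probability at most $\ell/(n-s-1)\le2/(\ell s)$. The expectation is thus at most $sp^2/2+kj/\ell$. By \eqref{eq:mix}, for large $d$,
\[
\mathbb EX\le\Big(\eps_0+\frac1d+\frac k\ell\Big)dj\le(\eps-\kappa)dj.
\]

Reveal the $dj$ images of the elements of $J$ one at a time. Two possible values of the next image are coupled by a transposition. This changes $\sigma(J)$ in at most one element, so it changes $X$ by at most one. Azuma's inequality gives
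\begin{equation}\label{eq:large}
\mathbb P(X>\eps dj)\le e^{-\kappa^2dj/2}.
\end{equation}
For small sets we need a second bound. Choose $\nu=\nu(\eps)\in(0,1/4]$ such that $2(4x)^\eps\le x^{\eps/2}$ for $0<x\le\nu$. If $j\le\nu s$, each image falls in an already occupied block with conditional probability at most $4j/s$. Therefore
\begin{equation}\label{eq:small}
\mathbb P(X>\eps dj)\le2^{dj}(4j/s)^{\eps dj}\le(j/s)^{\eps dj/2}.
\end{equation}

There are at most $(ed^4s/j)^j$ sets of size $j$. We use \eqref{eq:small} for $j\le\nu s$ and \eqref{eq:large} otherwise. The probability that some set of size $j$ violates \eqref{eq:expansion} is at most
\[
\Big(ed^4\max\big\{\nu^{\eps d/2-1},\ \nu^{-1}e^{-\kappa^2d/2}\big\}\Big)^j\le3^{-j}
\]
for large $d$. Summing over $j$, the graph is a $(K,d,\eps)$-expander with probability at least $1/2$.

\medskip
\textbf{Failure of the decoders.} The unsatisfied checks are exactly those of the odd layers. Let $z$ be the constant vector with entries $1/\ell^2$. On an odd check, it is the average of the unit vectors. On an even check, it is a convex combination of the zero word and the all ones word, and $\ell$ is even. So $z$ is feasible for \eqref{eq:LP} and $\|z\|_1=s$. Hence $\mathbf 1_S$ is not the unique minimizer.

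For message passing we use the symmetry argument familiar from anonymous networks and graph covers \cite{Angluin,KV}. Every bit has the same number of odd checks and the same number of even checks. Checks of the same kind have the same degree and syndrome bit. By induction on the rounds, all bits share one state, all odd checks share one state, and all even checks share one state. The decoder thus flips all bits or none, and it fails.
\end{proof}

This proves part (3) of Theorem \ref{thm:main}. It also shows a phase transition at $\eps=1/3$. Below this value, the two kinds of decoders correct $cK$ errors with $c>0$ independent of the degrees. Above it, no such $c$ exists.

For $\eps\le1/4$ and small $\eta$, the failure is not caused by a lack of information. By \eqref{eq:Rbounds} and the distance bound of \cite{CCLO}, the transmitted word is still the unique nearest codeword. The construction resembles quiet planting in random constraint satisfaction problems \cite{ZK}, where the planted solution is believed to be hard to find. This analogy is only heuristic, but it suggests the following.

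\begin{conjecture}
For every $0<\eps\le1/4$ and $\eta>0$ there are $d,\Delta$ and $\alpha>0$ such that no polynomial time algorithm corrects $(R(\eps)+\eta)\alpha n$ errors on all $(\lfloor\alpha n\rfloor,d,\eps)$-expanders with check degrees at most $\Delta$.
\end{conjecture}

\section{Applications in Compressed Sensing}\label{sec:cs}
The analyses in \cite{BGIKS,FR,Abdalla} show that $\ell_1$ minimization recovers vectors with $K/2$ nonzero entries when sets of size $K$ expand well enough. Theorem \ref{thm:NSP} raises the order to nearly $K/(4\eps)$. A \emph{signed adjacency matrix} of $G$ is an $m\times n$ matrix with entries $\pm1$ on the edges and zero elsewhere. The usual adjacency matrix is an example.

\begin{theorem}\label{thm:cs}
In the setting of Theorem \ref{thm:NSP}, let $A$ be any signed adjacency matrix of the expander. Let $x\in\mathbb R^n$ and $y=Ax+e$ with $\|e\|_1\le\omega$, and let $\hat x$ minimize $\|z\|_1$ subject to $\|Az-y\|_1\le\omega$. Then, for every set $S$ with $|S|\le(R_0(\eps)-\eta)K$,
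\[
\|\hat x-x\|_1\le\frac{2(1+\rho)}{1-\rho}\|x_{S^c}\|_1+\frac{8\omega}{(1-\rho)\eps d}.
\]
For $\eps\le1/4$ the order is sharp. The expanders of Theorem \ref{thm:lower} have signed adjacency matrices for which some vector with at most $(R(\eps)+\eta)K$ nonzero entries is not the unique minimizer when $\omega=0$.
\end{theorem}

\begin{proof}
Put $v=\hat x-x$. As in \cite{DSV}, the triangle inequality gives $\xi_a(|v|)\le|(Av)_a|$ for every check. Since $\|Av\|_1\le2\omega$, Theorem \ref{thm:NSP} yields
\[
\|v_S\|_1\le\rho\|v_{S^c}\|_1+2\tau\omega.
\]
From $\|\hat x\|_1\le\|x\|_1$ we get $\|v_{S^c}\|_1\le\|v_S\|_1+2\|x_{S^c}\|_1$. Hence $(1-\rho)\|v_{S^c}\|_1\le2\|x_{S^c}\|_1+2\tau\omega$. Substituting this in $\|v\|_1\le(1+\rho)\|v_{S^c}\|_1+2\tau\omega$ gives the estimate.

For sharpness, use positive signs in the odd layers. In each even check, split the signs equally among its bits in $S$ and equally among its bits in $S^c$. Then $\mathbf 1_S$ and $\mathbf 1_{S^c}/(\ell^2-1)$ have the same measurements and the same $\ell_1$ norm.
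\end{proof}

\section{Conclusion}
We determined the exact order of the robust nullspace property that follows from expansion $1-\eps$, for every $\eps\le1/4$. As a consequence, expander codes can be decoded in linear time up to a $1-O(\eps)$ fraction of half their guaranteed distance. The radius $R(\eps)K$ is optimal for LP decoding and for anonymous message passing. The exact threshold for $1/4<\eps\le1/3$ and the conjecture of Section \ref{sec:lower} remain open.

\section{Appendix}
Here we prove Theorem \ref{thm:NSP}. We first study the function $R$, then construct the sampling probabilities, and then prove an inequality for a single check. For $p\in[0,1]$ and $0<q\le1/2$, put
\[
\theta(p):=(1-p)e^{-\mu(p)},\qquad Q(p):=\frac{1-\theta(p)}{1+e^{-\mu(p)}},\qquad
\Lambda(q):=\max_{0\le p\le1}\Big(qk(p)-\frac{p^2}2\Big).
\]

\begin{lemma}\label{lem:R}
The following statements hold.
\begin{enumerate}
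\item[(a)] The function $\theta$ is continuous and decreases strictly from $1$ to $0$.
\item[(b)] Formula \eqref{eq:R} defines a continuous function on $(0,1/3]$ that satisfies \eqref{eq:Rbounds}.
\item[(c)] $q^2<\Lambda(q)\le9q^2/8$.
\item[(d)] For each $0<\eps<1/3$ there is $q$ with $\eps<q\le\min\{1/2,1-2\eps\}$ and $q-\eps\ge\Lambda(q)R_0(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p>0$. Write $\mu=\mu(p)>0$, $k=k(p)$ and $E=e^{-\mu}-1+\mu\ge0$. The equation that defines $\mu$ has the two forms
\begin{equation}\label{eq:forms}
p\mu+(1-p)E=\frac{p^2}2,\qquad k-1+\theta=\frac{p^2}2.
\end{equation}
The first gives $\mu\le p/2$ and $k^2-2p^2=\mu^2-2(1-p)E$. Since $\mu^2/2-\mu^3/6\le E\le\mu^2/2$,
\begin{equation}\label{eq:kbounds}
p\mu^2\le k^2-2p^2\le p\mu^2+\frac{\mu^3}3,\qquad\sqrt2\,p<k\le\frac32p.
\end{equation}
Implicit differentiation of the second form gives
\[
(1-\theta)\mu'=p-1+e^{-\mu}\ge p-\mu>0,\qquad k'=p/Q.
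\]
So $\mu$ increases, $\theta$ decreases and $Q$ increases, all strictly. This proves (a).

Put $\eps(p)=p^2/(2k)$. By \eqref{eq:kbounds}, $p/3\le\eps(p)<k/4\le3/8$. By \eqref{eq:forms}, $1-\theta=k(1-\eps(p))$. Therefore
\[
Q\ge\frac{k(1-\eps(p))}2>\frac k4>\eps(p),\qquad\eps'(p)=\frac{k'}k\big(Q-\eps(p)\big)>0.
\]
As $\mu(1)=1/2$, the map $p\mapsto\eps(p)$ is a homeomorphism from $(0,1]$ onto $(0,1/3]$. Moreover, $\frac1{4\eps}-R(\eps)=\frac{k^2-2p^2}{2p^2k}$. With $x=\mu/p\in[\sqrt2-1,1/2]$, \eqref{eq:kbounds} gives
\[
\frac1{17}<\frac{x^2}{2(1+x)}\le\frac1{4\eps}-R(\eps)\le\frac{x^2+x^3/3}{2(1+x)}\le\frac7{72}<\frac1{10}.
\]
This proves (b).

The upper bound in (c) follows from $k\le3p/2$. For the lower bound, take $p=\sqrt2\,q$ and use $k>\sqrt2\,p$.

For (d) with $\eps>1/4$, take $q=1-2\eps$ and use (c). If $\eps\le1/4$, let $p_*$ be its parameter in \eqref{eq:R} and take $q=Q(p_*)>\eps$. We have $p_*\le3\eps\le3/4$ and $b:=e^{-\mu(3/4)}\ge e^{-3/8}>2/3$. Thus
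\[
q\le Q(3/4)=\frac{1-b/4}{1+b}<\frac12\le1-2\eps.
\]
The derivative of $qk(p)-p^2/2$ is $k'(p)(q-Q(p))$, so the maximum is attained at $p_*$. Hence $\Lambda(q)=k(p_*)(q-\eps)$, as required.
\end{proof}

From now on, fix $q$ as in Lemma \ref{lem:R}(d) and write
\[
\Lambda=\Lambda(q),\qquad T=\frac{q(q-\Lambda)}{1-q},\qquad g(p)=qp-\frac{p^2}2,\qquad\psi(w)=\min\{w,\Lambda-w\}.
\]
Lemma \ref{lem:R}(c) and $q\le1/2$ give
\begin{equation}\label{eq:T}
\frac{q^2}2<\frac\Lambda2<\Lambda-\frac{q^2}2\le\frac58q^2<\frac78q^2\le T<q^2,\qquad\frac Tq=q-\Lambda+T.
\end{equation}
An entry of size $w\ge0$ will be sampled with probability
\[
\pi(w):=\begin{cases}
q-\sqrt{q^2-2w},&0\le w\le q^2/2,\\
q,&q^2/2\le w\le\Lambda-q^2/2,\\
q+\sqrt{q^2-2(\Lambda-w)},&\Lambda-q^2/2\le w\le T,\\
1,&w>T.
\end{cases}
\]
We call the first three ranges lower, middle and upper. On the lower range $g(\pi(w))=w$, and on the upper range $g(\pi(w))=\Lambda-w$. The function $\pi$ is nondecreasing and left continuous, and its only jump is at $T$. On $[0,T]$ we have $\pi<2q\le1$. Finally, put
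\[
f(w):=(1-q)\pi(w)+\psi(\min\{w,T\}).
\]

\begin{lemma}\label{lem:f}
Let $w\ge0$, $p=\pi(w)$ and $v=\min\{w,T\}$.
\begin{enumerate}
\item[(a)] $v\le qp$.
\item[(b)] If $w\le T$, then $f(w)\ge p-p^2/2$, with equality on the lower and upper ranges. If $w>T$, then $f(w)=1-T/q$.
\item[(c)] $f(w)\ge v/q$.
\item[(d)] On the lower range, $f(w)\le2w/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the lower range, $v=g(p)\le qp$. Elsewhere, $v\le q^2\le qp$. This proves (a). We have $\psi(w)=g(p)$ on the lower and upper ranges, and $\psi(w)\ge q^2/2=g(p)$ on the middle range. Together with the identity in \eqref{eq:T}, this gives (b). On the lower range $f(w)\le p$ and $w\ge qp/2$, which gives (d).

We check (c) range by range. On the lower range, $p-p^2/2\ge g(p)/q$. On the middle range, $f(w)\ge3q/4\ge w/q$. For $w>T$, we have $1-T/q\ge T/q$ because $T/q\le1/2$.

On the upper range, $f(w)-w/q=p-p^2/2-(\Lambda-g(p))/q$ is concave in $p$, so it suffices to check the endpoints. The left endpoint belongs to the middle range. At $w=T$, we have $T/q=q-g(p)$ by \eqref{eq:T}, and so
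\[
f(T)-T/q=(1-q)p+2g(p)-q=(p-q)(1-p)\ge0.\qedhere
\]
\end{proof}

The next lemma is the collision count described in Section \ref{sec:upper}.

\begin{lemma}\label{lem:collisions}
Let $T\ge w_1\ge\cdots\ge w_r\ge0$ satisfy $w_1\le\sum_{i\ge2}w_i$, and put $p_i=\pi(w_i)$. Then
\[
C:=\sum_{i=1}^rp_i-1+\prod_{i=1}^r(1-p_i)\ge\frac12\sum_{i=1}^rp_i^2.
\]
\end{lemma}

\begin{proof}
Select each index $i$ independently with probability $p_i$. Then $C$ is the expected number of collisions. Put $A=\sum_{i\ge2}p_i$ and $B=\sum_{i\ge2}p_i^2$. When the index $1$ is selected, every other selected index adds a collision, so $C\ge p_1A$. It is therefore enough to have
\begin{equation}\label{eq:star}
B\le2p_1A-p_1^2.
\end{equation}
If $A\ge p_1$, this follows from $B\le p_1A$. Assume from now on that $A<p_1$. We verify \eqref{eq:star} in the first two cases below and argue directly in the third.

\medskip
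\textbf{Case 1: $p_1\le q$.} For $i\ge2$ we have $p_i\le A<q$, so $w_i=g(p_i)$. Hence $g(p_1)\le w_1\le qA-B/2$, which gives
\[
B\le p_1^2-2q(p_1-A)\le p_1^2-2p_1(p_1-A)=2p_1A-p_1^2.
\]

\textbf{Case 2: $p_1>q$ and $p_2\ge q$.} Now $w_1=\Lambda-g(p_1)$ and $w_2\le\Lambda-g(p_2)$. Thus
\[
2(w_1-w_2)\ge(p_1-q)^2-(p_2-q)^2\ge(p_1-p_2)^2\ge(p_1-A)^2.
\]
On the other hand, Lemma \ref{lem:f}(a) gives
\[
2(w_1-w_2)\le2\sum_{i\ge3}w_i\le2q\sum_{i\ge3}p_i\le2p_2\sum_{i\ge3}p_i\le A^2-B.
\]
These two inequalities imply \eqref{eq:star}.

\medskip
\textbf{Case 3: $p_1>q>p_2$.} Here the hypothesis on the weights reads
\begin{equation}\label{eq:constraint}
\sum_{i=1}^rg(p_i)\ge\Lambda.
\end{equation}
Let $p_0\in(0,1)$ solve $\theta(p_0)=(1-q)^2$. Set
\[
\bar p=\max\{p_0,p_1\}<1,\qquad\bar\mu=\mu(\bar p),\qquad\bar\theta=\theta(\bar p)\in(0,(1-q)^2],\qquad\lambda=\frac{1-\bar\theta}q,
\]
and define, for $0\le p<1$,
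\[
L(p):=p-\frac{p^2}2+\bar\theta\log(1-p)-\lambda g(p).
\]
Then $L(0)=0$ and $L'(p)=p\big(\lambda-1-\frac{\bar\theta}{1-p}\big)$. The expression in parentheses decreases with $p$. At $p=q$ it equals
\[
\frac{(1-q)^2-\bar\theta}{q(1-q)}\ge0.
\]
So $L$ increases on $[0,q]$, and $L(p_i)\ge0$ for $i\ge2$. We also have $L(p_1)\ge L(\bar p)$. Indeed, either $\bar p=p_1$, or else $\bar\theta=(1-q)^2$ and $L$ decreases on $[q,1)$.

Apply the inequality $y\ge\bar\theta(1+\log(y/\bar\theta))$ to $y=\prod_i(1-p_i)$, and then use \eqref{eq:constraint}:
\begin{align*}
C-\frac12\sum_ip_i^2
&\ge\sum_iL(p_i)+\lambda\sum_ig(p_i)-1+\bar\theta-\bar\theta\log\bar\theta\\
&\ge L(\bar p)+\lambda\Lambda-1+\bar\theta-\bar\theta\log\bar\theta\\
&=\bar p-\frac{\bar p^2}2+\bar\theta\bar\mu+\lambda\big(\Lambda-g(\bar p)\big)-1+\bar\theta.
\end{align*}
The last line uses $\log(1-\bar p)-\log\bar\theta=\bar\mu$. The definition of $\Lambda$ gives $\Lambda-g(\bar p)\ge q\bar\mu$. So the last line is at least $\bar p+\bar\mu-1+\bar\theta-\bar p^2/2$, which is zero by \eqref{eq:forms}.
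\end{proof}

We now allow large entries and a positive defect.

\begin{lemma}\label{lem:local}
Let $w_1\ge\cdots\ge w_r\ge0$ be arbitrary. Put $p_i=\pi(w_i)$, $h_i=(w_i-T)_+$ and $\xi=(w_1-\sum_{i\ge2}w_i)_+$. Then
\begin{equation}\label{eq:local}
1-\prod_{i=1}^r(1-p_i)+\frac1q\Big(2h_1-\sum_{i=1}^rh_i\Big)\le\sum_{i=1}^rf(w_i)+\frac{2\xi}q.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\xi=0$. If $w_1\le T$, then all $h_i$ vanish, and \eqref{eq:local} follows from Lemmas \ref{lem:collisions} and \ref{lem:f}(b). If $w_1>T$, put $v_i=w_i-h_i$. Then $p_1=1$ and
\[
h_1-\sum_{i\ge2}h_i\le\sum_{i\ge2}v_i-T.
\]
The left side of \eqref{eq:local} is thus at most $1-T/q+\sum_{i\ge2}v_i/q$. By Lemma \ref{lem:f}(b) and (c), this is at most $\sum_if(w_i)$.

If $\xi>0$, append finitely many entries with sum $\xi$, each at most $\min\{w_1,q^2/2\}$. The new list has zero defect. The left side of \eqref{eq:local} has not decreased, and $\sum_if(w_i)$ has grown by at most $2\xi/q$, by Lemma \ref{lem:f}(d).
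\end{proof}

It remains to sum \eqref{eq:local} over the checks.

\begin{proof}[Proof of Theorem \ref{thm:NSP}]
Put $\gamma=\eta\Lambda/2$. By Lemma \ref{lem:R}(d), $2\gamma<q-\eps<1/2$. Set
\[
K_0=\gamma^{-2},\qquad\rho=\frac{1-\gamma}{1+\gamma}.
\]
Both sides of \eqref{eq:NSP} are continuous in $w$, so we may assume that the entries of $w$ are positive and distinct. The function $t\mapsto\sum_i\pi(tw_i)$ then grows from $0$ to $n\ge K$ with jumps of size at most one. Since \eqref{eq:NSP} is homogeneous, we may rescale $w$ so that
\[
K-1\le P:=\sum_{i=1}^np_i\le K,\qquad\text{where }p_i=\pi(w_i).
\]
Write $v_i=\min\{w_i,T\}$, $h=w-v$ and $Z=2\|\xi(w)\|_1/(qd)$.

Let $U$ contain each bit $i$ independently with probability $p_i$. By \eqref{eq:expansion}, $|N(U)|\ge(1-\eps)d\min\{|U|,K\}$. The variance of $|U|$ is at most $K$, so $\mathbb E(|U|-K)_+\le\frac12\mathbb E\big||U|-P\big|\le\sqrt K/2$. Therefore
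\begin{equation}\label{eq:sample}
\sum_{a=1}^m\Big(1-\prod_{i\in N(a)}(1-p_i)\Big)=\mathbb E|N(U)|\ge d\Big((1-\eps)P-\frac{\sqrt K}2\Big).
\end{equation}

The support of $h$ has size at most $K$, since $p_i=1$ there. Applying \eqref{eq:expansion} to the level sets of $h$ gives
\[
\sum_{a=1}^m\max_{i\in N(a)}h_i=\int_0^\infty|N(\{i:h_i>t\})|\,dt\ge(1-\eps)d\|h\|_1.
\]
As the bits have degree at most $d$ and $q\le1-2\eps$, we obtain
\begin{equation}\label{eq:head}
\frac1q\sum_{a=1}^m\Big(2\max_{i\in N(a)}h_i-\sum_{i\in N(a)}h_i\Big)\ge d\|h\|_1.
\end{equation}

Sum \eqref{eq:local} over all checks and divide by $d$. Using \eqref{eq:sample}, \eqref{eq:head} and $f\ge0$, we get
\[
(1-\eps)P-\frac{\sqrt K}2+\|h\|_1\le(1-q)P+\sum_i\psi(v_i)+Z.
\]
Since $T>\Lambda/2$, we have $\psi(w_i)=\psi(v_i)-h_i$. Also, $P\ge K-1$ and $\frac12+\frac{\sqrt K}2\le\sqrt K\le\gamma K$. Hence
\begin{equation}\label{eq:tent}
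\sum_i\psi(w_i)\ge(q-\eps-\gamma)K-Z.
\end{equation}

We use \eqref{eq:tent} twice. First, its right side is at least $-Z$, so $\|h\|_1\le\sum_i\psi(v_i)+Z\le\|v\|_1+Z$. Lemma \ref{lem:f}(a) gives $\|v\|_1\le qP\le K/2$. Thus
\begin{equation}\label{eq:mass}
\|w\|_1\le K+Z.
\end{equation}
Second, let $|S|\le(R_0(\eps)-\eta)K$, so that $\Lambda|S|\le(q-\eps-2\gamma)K$. We have $w_i\le\Lambda-\psi(w_i)$ on $S$ and $w_i\ge\psi(w_i)$ on $S^c$. By \eqref{eq:tent} and \eqref{eq:mass},
\[
\|w_S\|_1-\|w_{S^c}\|_1\le\Lambda|S|-\sum_i\psi(w_i)\le-\gamma K+Z\le-\gamma\|w\|_1+(1+\gamma)Z.
\]
This says that $\|w_S\|_1\le\rho\|w_{S^c}\|_1+Z$. Since $q>\eps$, we have $Z\le\frac2{\eps d}\|\xi(w)\|_1$, which completes the proof.
\end{proof}

\end{document}
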